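\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{main_theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\Etwo}{\mathcal E^2(X,\omega)}
\newcommand{\PSH}{\textup{PSH}(X,\omega)}
\newcommand{\ddbar}{i\partial\bar\partial}

\begin{document}
\title{The Mabuchi Completion via Initial Velocities of Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH$ be the space of K\"ahler potentials of a compact K\"ahler manifold $(X,\omega)$. By a theorem of Darvas, the completion of $\cH$ in the Mabuchi distance is the class $\Etwo$, and weak geodesics make it a non-positively curved geodesic space. We give a short proof, in which Monge--Amp\`ere measures are computed only for smooth potentials. It rests on the fact that the initial velocity of a weak geodesic is an increasing function of the far endpoint. The same fact yields the Calabi--Chen inequality without a curvature computation.
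\end{abstract}

\section{Introduction}

Let $(X^n,\omega)$ be a connected compact K\"ahler manifold, and let
$$\cH=\{u\in C^\infty(X)\ |\ \omega_u:=\omega+\ddbar u>0\}$$
be its space of K\"ahler potentials. V. Guedj \cite{g} conjectured that completing $\cH$ with respect to the Mabuchi metric produces the finite energy class $\Etwo$, and T. Darvas \cite{d1} proved this. Our purpose is to give a simpler proof of Darvas' theorem, including its assertions about geodesics and curvature.

\subsection{Background}

The Riemannian metric of Mabuchi \cite{m} is given at $u\in\cH$ by
$$\langle f,g\rangle_u=\int_X fg\,\omega_u^n,\qquad \|f\|_u^2=\langle f,f\rangle_u .$$
The distance $d(u_0,u_1)$ is the infimum of $\int_0^1\|\dot\alpha_t\|_{\alpha_t}dt$ over smooth curves $\alpha$ in $\cH$ from $u_0$ to $u_1$.

Let $S=\{0<\textup{Re}\,z<1\}\subset\mathbb C$ and let $\pi:S\times X\to X$ be the projection. We identify a curve $t\to u_t$ with the function $u(z,x)=u_{\textup{Re}\,z}(x)$. By work of Semmes \cite{s} and Donaldson \cite{do}, the geodesic equation is $(\pi^*\omega+\ddbar u)^{n+1}=0$. For endpoints in $\cH$, X. X. Chen \cite{c} found a $\pi^*\omega$-plurisubharmonic solution with bounded Laplacian, called the weak geodesic, and deduced that $d$ is a metric.

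We write $\PSH$ for the set of $\omega$-plurisubharmonic ($\omega$-psh) functions that are not identically $-\infty$. Each $u\in\PSH$ has a non-pluripolar Monge--Amp\`ere measure $\omega_u^n$, and following Guedj--Zeriahi \cite{gz} one sets
$$\Etwo=\Big\{u\in\PSH\ \Big|\ \int_X\omega_u^n=\int_X\omega^n,\ \int_Xu^2\omega_u^n<\infty\Big\}.$$

\subsection{The Main Result}

For $u_0,u_1\in\Etwo$, pick $u_0^k,u_1^k\in\cH$ decreasing to $u_0,u_1$. The weak geodesics $t\to u^k_t$ from $u_0^k$ to $u_1^k$ decrease with $k$. As in \cite{d1}, we put
\begin{equation}\label{ddef}
\tilde d(u_0,u_1)=\lim_{k\to\infty}d(u_0^k,u_1^k),
\end{equation}
\begin{equation}\label{udef}
u_t=\lim_{k\to\infty}u_t^k,\qquad t\in[0,1].
\end{equation}
The following is \cite[Theorem 1]{d1}, written out in full.

\begin{main_theorem}[Theorem \ref{completion}, Theorem \ref{geodesics}]\label{main}
The limit \eqref{ddef} exists, depends only on $u_0,u_1$, and defines a metric for which $(\Etwo,\tilde d)$ is the completion of $(\cH,d)$. This space is geodesic and non-positively curved: the curve \eqref{udef} lies in $\Etwo$, and for all $s,t\in[0,1]$ and $\phi\in\Etwo$ we have
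\begin{equation}\label{geod}
\tilde d(u_s,u_t)=|s-t|\,\tilde d(u_0,u_1),
\end{equation}
\begin{equation}\label{cat}
\tilde d(\phi,u_t)^2\le(1-t)\,\tilde d(\phi,u_0)^2+t\,\tilde d(\phi,u_1)^2-t(1-t)\,\tilde d(u_0,u_1)^2.
\end{equation}
\end{main_theorem}

The proof in \cite{d1} is built on the rooftop envelope $P(u,v)$, the largest $\omega$-psh function below $u$ and $v$. The same is true of the later treatments \cite{g,d2,d3}; see \cite{d4} for a recent survey. In \cite{d1} one first extends $d$ to $\Etwo$, obtaining non-degeneracy from Dinew's uniqueness theorem. A Pythagorean formula is then derived from a Laplacian bound for $P(u,v)$, a partition formula for $\omega_{P(u,v)}^n$, and an extension of Chen's distance formula to non-smooth endpoints. Finally, iterated envelopes replace a Cauchy sequence by a monotone one. The curvature inequality is imported from Calabi--Chen \cite{cc}.

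We use none of these results, and we argue in the opposite direction. The inclusion $\cH\subset L^1(X)$ extends to a continuous map $\iota$ on the abstract completion $\overline\cH$. The lemmas of Hartogs and Fatou show that any sequence in $\cH$ decreasing to $\iota(\xi)$ converges to $\xi$ (Proposition \ref{recover}). This one statement accounts for both non-degeneracy and completeness. Apart from classical facts on plurisubharmonic functions, we quote only Chen's theorem and the Guedj--Zeriahi criterion for membership in $\Etwo$. Both are prerequisites of \cite{d1} as well.

\subsection{Further Results}

For $u,v\in\cH$, let $\ell_u(v)\in C(X)$ be the initial velocity of the weak geodesic from $u$ to $v$. Thus $\ell_u$ plays the role of the inverse of the exponential map at $u$. We will obtain \eqref{geod} and \eqref{cat} from the fact that it does not increase distances.

\begin{main_theorem}[Theorem \ref{contraction}]\label{main2}
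If $\phi,u,v\in\cH$, then $\|\ell_\phi(u)-\ell_\phi(v)\|_\phi\le d(u,v)$.
\end{main_theorem}

In Riemannian geometry such an estimate comes from the Jacobi equation, which is also the tool of \cite{cc}. Here it holds because $\ell_\phi$ preserves order, commutes with adding constants, and has an explicitly known integral.

\paragraph{Relation to earlier work.} We have not seen the proofs of Theorem \ref{main2} and Proposition \ref{recover} elsewhere, but several ingredients are borrowed, although we prove them here.

The idea that a map preserving order and integrals is a contraction is due to Crandall--Tartar \cite{ct}. The passage from such a contraction to \eqref{cat} is modeled on the case of positive matrices \cite[Chapter 6]{bh}. Kiselman's principle was applied to weak geodesic segments by Darvas--Rubinstein \cite{dr}, who showed that $\min_tu_t=P(u_0,u_1)$. Lemma \ref{minorant}, the only place where this function appears, is a one-sided substitute for the description in \cite{d1} of the superlevel sets of $\dot u_0$; integration over the level is used there too.

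Proposition \ref{L2est} is one half of \cite[Theorem 3]{d2}, and we follow the midpoint argument given there, with Lemma \ref{minorant} in place of the Pythagorean formula. Proposition \ref{L1est} uses the Cauchy--Schwarz iteration of B\l ocki \cite{bl1} (see also \cite{bbgz}), and the continuity it expresses is known from \cite{d2}. The inequality in the proof of Lemma \ref{cauchy} is a case of the Lidskii type inequality of \cite{dlr}.

\paragraph{Organization.} Section 2 states the results we quote. Theorem \ref{main2} is proved in Section 3, and Section 4 contains two estimates for $d$. The proof of Theorem \ref{main} occupies Sections 5 and 6.

\section{Preliminaries}

For $c>0$, the map $u\to cu$ takes potentials of $\omega$ to potentials of $c\omega$. It respects weak geodesics and the class $\mathcal E^2$, and it multiplies $d$ by a constant. We may therefore assume that $\int_X\omega^n=1$. Using straight segments, we then get
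\begin{equation}\label{supest}
d(u,v)\le\sup_X|u-v|,\qquad u,v\in\cH.
\end{equation}
We write $f_+=\max(f,0)$. The letter $C$ denotes constants depending only on $n$.

\subsection{Weak Geodesics and Distances in $(\cH,d)$}

In this paper a \emph{subgeodesic} is a continuous function $w_t(x)$ on $[0,1]\times X$ that is $\pi^*\omega$-psh when viewed on $S\times X$. Subgeodesics are convex in $t$. They remain subgeodesics when we add an affine function of $t$, or reparametrize a subinterval affinely, in either direction.

\begin{theorem}[Chen \cite{c}; see also \cite{bl2}]\label{chen}
Let $u_0,u_1\in\cH$.
\begin{itemize}
\item[(i)] For small $\varepsilon>0$ there is a smooth subgeodesic $[0,1]\ni t\to u^\varepsilon_t\in\cH$ from $u_0$ to $u_1$ with
\begin{equation}\label{epsgeod}
\ddot u^\varepsilon_t\,\omega_{u^\varepsilon_t}^n-n\,i\partial\dot u^\varepsilon_t\wedge\bar\partial\dot u^\varepsilon_t\wedge\omega_{u^\varepsilon_t}^{n-1}=\varepsilon\,\omega^n.
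\end{equation}
\item[(ii)] As $\varepsilon\to0$, $u^\varepsilon$ converges in $C^1([0,1]\times X)$ to the weak geodesic $t\to u_t$. This is the largest subgeodesic $w$ with $w_0\le u_0$ and $w_1\le u_1$.
\item[(iii)] $d$ is a metric, and $d(u_0,u_1)=\|\dot u_0\|_{u_0}$.
\end{itemize}
\end{theorem}

The Aubin--Mabuchi energy $AM(u)=\frac1{n+1}\sum_{j=0}^n\int_Xu\,\omega^j\wedge\omega_u^{n-j}$ has derivative $\int_X\dot\alpha_t\,\omega_{\alpha_t}^n$ along any smooth curve $\alpha$ in $\cH$. Differentiating once more and integrating by parts, we obtain from \eqref{epsgeod} that
\begin{equation}\label{AM2}
\frac{d^2}{dt^2}AM(u_t^\varepsilon)=\varepsilon.
\end{equation}

\subsection{Plurisubharmonic Functions and the Class $\Etwo$}

Two $\omega$-psh functions that agree a.e. are equal, and $\PSH$ is closed in $L^1(X)$. A decreasing limit of $\omega$-psh functions is $\omega$-psh or identically $-\infty$. We need three more standard facts.

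\emph{Regularization} \cite{bk}. Every $u\in\PSH$ is the limit of a decreasing sequence in $\cH$. If $u$ is continuous, the convergence is uniform by Dini's lemma.

\emph{Hartogs' lemma} \cite[Section 3.2]{ho}. Suppose $u_k\to u$ in $L^1(X)$ with $u_k,u\in\PSH$. If $u\le v$ and $v$ is continuous, then $\sup_X(u_k-v)_+\to0$.

\emph{Kiselman's minimum principle} \cite{k}. Let $F(y,\zeta)$ be a bounded psh function on a convex open set $\Omega\subset\mathbb C^N\times\mathbb C$. If $\Omega$ and $F$ are invariant under imaginary translations of $\zeta$, then $\inf_\zeta F(y,\zeta)$ is psh on the projection of $\Omega$ to $\mathbb C^N$.

The class $\Etwo$ enters only through the following criterion.

\begin{proposition}[Guedj--Zeriahi \cite{gz}; see \cite{g}, Section 2.2.1]\label{GZ}
Suppose $v_j\in\cH$ decreases to $u\in\PSH$. Then $u\in\Etwo$ if and only if $\sup_j\|v_j\|_{v_j}<\infty$.
\end{proposition}

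\section{The Operator $v\to\ell_u(v)$ on $\cH$}

In our notation, Theorem \ref{chen}(iii) reads
\begin{equation}\label{dist}
d(u,v)=\|\ell_u(v)\|_u.
\end{equation}
By Theorem \ref{chen}(ii), the right derivative at $0$ of a subgeodesic $w$ satisfies
\begin{equation}\label{max}
\dot w_0\le\ell_u(v)\qquad\text{whenever } w_0=u \text{ and } w_1\le v.
\end{equation}

\begin{lemma}\label{basic}
Let $u,v,w\in\cH$ and $\tau\in\mathbb R$. Then:
\begin{itemize}
\item[(i)] $\ell_u(u)=0$ and $\ell_u(v+\tau)=\ell_u(v)+\tau$;
\item[(ii)] if $v\le w$, then $\ell_u(v)\le\ell_u(w)\le w-u$;
\item[(iii)] $\int_X\ell_u(v)\,\omega_u^n=AM(v)-AM(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The weak geodesic from $u$ to itself is constant, and replacing $v$ by $v+\tau$ adds $t\tau$ to the weak geodesic. This gives (i). The first inequality in (ii) follows from \eqref{max}, and the second from convexity in $t$. For the curves $u^\varepsilon$ from $u$ to $v$, formula \eqref{AM2} gives $AM(v)-AM(u)=\int_X\dot u_0^\varepsilon\,\omega_u^n+\varepsilon/2$. Letting $\varepsilon\to0$ proves (iii).
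\end{proof}

Next we find a common lower bound of two potentials that is not too far from either.

\begin{lemma}\label{minorant}
For $u,v\in\cH$ and $\delta>0$ there is $p\in\cH$ with $p\le\min(u,v)$ such that
$$\ell_u(p)\ge\min(\ell_u(v),0)-\delta,\qquad \ell_v(p)\ge\min(\ell_v(u),0)-\delta.$$
In particular, $d(u,p)$ and $d(v,p)$ are at most $d(u,v)+\delta$.
\end{lemma}

\begin{proof}
Let $t\to u_t$ be the weak geodesic from $u$ to $v$, and consider its running minimum
$$w_t=\min_{0\le s\le t}u_s.$$
This is continuous on $[0,1]\times X$, and it is a subgeodesic. Indeed, let $B$ be a coordinate ball on which $\omega=\ddbar\rho$ with $\rho$ bounded. Apply Kiselman's principle to $F(z,x,\zeta)=\rho(x)+u_{\textup{Re}\,\zeta}(x)$ on the convex set $\{0<\textup{Re}\,\zeta<\textup{Re}\,z<1,\ x\in B\}$. It shows that $\rho(x)+w_{\textup{Re}\,z}(x)$ is psh.

In particular $w_1$ is continuous and $\omega$-psh, so there is $p\in\cH$ with
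$$w_1-\delta\le p\le w_1\le\min(u,v).$$
By convexity $u_s\ge u+s\,\ell_u(v)$, hence $w_t\ge u+t\min(\ell_u(v),0)$. Applying \eqref{max} to the subgeodesic $w_t-\delta t$ gives the first inequality. The second follows by symmetry, since reversing the geodesic does not change $w_1$. Finally $\ell_u(p),\ell_v(p)\le0$ by Lemma \ref{basic}(ii), so \eqref{dist} gives the distance bounds.
\end{proof}

\begin{theorem}\label{contraction}
If $\phi,u,v\in\cH$, then $\|\ell_\phi(u)-\ell_\phi(v)\|_\phi\le\|\ell_u(v)\|_u=d(u,v)$.
\end{theorem}

\begin{proof}
Put $f=\ell_\phi(u)-\ell_\phi(v)$ and $g=-\ell_u(v)$. By Lemma \ref{basic}(iii),
\begin{equation}\label{means}
\int_Xf\,\omega_\phi^n=AM(u)-AM(v)=\int_Xg\,\omega_u^n.
\end{equation}
Take $p$ from Lemma \ref{minorant}. Since $\ell_\phi(p)$ lies below both $\ell_\phi(u)$ and $\ell_\phi(v)$, we have $f_+\le\ell_\phi(u)-\ell_\phi(p)$. Therefore
$$\int_Xf_+\,\omega_\phi^n\le AM(u)-AM(p)=-\int_X\ell_u(p)\,\omega_u^n\le\int_Xg_+\,\omega_u^n+\delta.$$
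Let $\delta\to0$, and apply the result with $v+\tau$ in place of $v$. By Lemma \ref{basic}(i),
$$\int_X(f-\tau)_+\,\omega_\phi^n\le\int_X(g-\tau)_+\,\omega_u^n,\qquad\tau\in\mathbb R.$$
Choose a constant $A$ with $f,g\ge-A$ and integrate over $\tau\in[-A,\infty)$. We get
$$\int_X(f+A)^2\,\omega_\phi^n\le\int_X(g+A)^2\,\omega_u^n.$$
By \eqref{means} the terms involving $A$ cancel, leaving $\|f\|_\phi\le\|g\|_u$.
\end{proof}

\section{Integral Estimates for the Mabuchi Distance}

Lemma \ref{basic}(ii) gives $(u-v)_+\le|\ell_u(v)|$, and also $|\ell_u(w)|\le|\ell_u(v)|+(w-u)_+$ when $v\le w$. Taking norms, we obtain for $u,v,w\in\cH$:
\begin{equation}\label{lower}
\|(u-v)_+\|_u\le d(u,v),
\end{equation}
\begin{equation}\label{upper}
d(u,w)\le d(u,v)+\|(w-u)_+\|_u\qquad\text{if }v\le w.
\end{equation}

\begin{proposition}\label{L2est}
For $u,v\in\cH$ we have $\|u-v\|_v\le C\,d(u,v)$.
\end{proposition}

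\begin{proof}
Let $m=(u+v)/2$. Then $\omega_v\le2\omega_m$ and $|u-v|=2(m-u)_++2(m-v)_+$. By \eqref{lower},
$$\|u-v\|_v\le2^{n/2}\|u-v\|_m\le2^{n/2+1}\big(d(m,u)+d(m,v)\big).$$
By the triangle inequality it suffices to show that $d(u,m)\le C\,d(u,v)$.

If $v\le u$, then $v\le m\le u$, and \eqref{upper} gives $d(u,m)\le d(u,v)$. So the proposition holds in this case.

For general $u\ne v$, take $p$ from Lemma \ref{minorant} with $\delta=d(u,v)$. We use \eqref{upper} for the triple $(p,p,m)$, and then the case just proved for $p\le u$ and $p\le v$:
$$d(p,m)\le\|m-p\|_p\le\tfrac12\|u-p\|_p+\tfrac12\|v-p\|_p\le C\,d(u,v).$$
As $d(u,p)\le2d(u,v)$, we are done.
\end{proof}

\begin{proposition}\label{L1est}
If $u,v\in\cH$ and $d(0,u),d(0,v)\le R$, then
$$\int_X|u-v|\,\omega^n\le C_R\,d(u,v)^{1/2^n},$$
where $C_R$ depends only on $n$ and $R$.
\end{proposition}

\begin{proof}
With $p$ as in the previous proof, $|u-v|\le(u-p)+(v-p)$ and $d(0,p)\le5R$. So we may assume that $f=u-v\ge0$. Put
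$$b_j=\int_Xf\,\omega^j\wedge\omega_v^{n-j},\qquad 0\le j\le n.$$
Then $b_0\le\|f\|_v\le C\,d(u,v)$ by Proposition \ref{L2est}, and we must bound $b_n$.

For $j<n$ let $T_j=\omega^j\wedge\omega_v^{n-1-j}$. By Stokes' theorem, $Q_j(g,h)=-\int_Xg\,\ddbar h\wedge T_j$ is a symmetric positive semidefinite form on $C^\infty(X)$. We have
$$Q_j(f,f)=\int_Xf\,(\omega_v-\omega_u)\wedge T_j\le b_j,$$
and, by Proposition \ref{L2est} again,
$$\sum_{j<n}Q_j(v,v)=\int_Xv\,(\omega^n-\omega_v^n)\le\|v\|_0+\|v\|_v\le CR.$$
The Cauchy--Schwarz inequality now gives
$$b_{j+1}=b_j+Q_j(f,v)\le b_j+\sqrt{CR\,b_j}.$$
Since $d(u,v)\le2R$, induction yields $b_j\le C_R\,d(u,v)^{1/2^j}$ for all $j\le n$.
\end{proof}

\section{The Completion of $(\cH,d)$}

Let $(\overline\cH,d)$ be the abstract completion of $(\cH,d)$. By Proposition \ref{L1est}, the inclusion $\cH\subset L^1(X)$ is uniformly continuous on bounded sets. Hence it extends to a continuous map
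$$\iota:\overline\cH\to\PSH\subset L^1(X).$$
The main point is that $\xi$ can be recovered from $\iota(\xi)$.

\begin{proposition}\label{recover}
If $\xi\in\overline\cH$ and $v_j\in\cH$ decreases to $u=\iota(\xi)$, then $d(v_j,\xi)\to0$.
\end{proposition}

\begin{proof}
Choose $u_k\in\cH$ converging to $\xi$. Then $u_k\to u$ in $L^1(X)$, and after passing to a subsequence also a.e. Fix $\phi\in\cH$. Fatou's lemma and Proposition \ref{L2est} give
\begin{equation}\label{fatou}
\|u-\phi\|_\phi\le\liminf_{k\to\infty}\|u_k-\phi\|_\phi\le C\,d(\phi,\xi).
\end{equation}
For fixed $j$, Hartogs' lemma shows that $\delta_k=\sup_X(u_k-v_j)_+\to0$. Thus $u_k-\delta_k\le v_j$, and $u_k-\delta_k\to\xi$ by \eqref{supest}. Apply \eqref{upper} to the triple $(\phi,u_k-\delta_k,v_j)$ and let $k\to\infty$:
$$d(\phi,v_j)\le d(\phi,\xi)+\|v_j-\phi\|_\phi.$$
As $u\le v_j\le v_1$, the last term tends to $\|u-\phi\|_\phi$ by dominated convergence. With \eqref{fatou} and the triangle inequality we arrive at
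$$\limsup_{j\to\infty}d(v_j,\xi)\le(2+C)\,d(\phi,\xi).$$
Since $\phi\in\cH$ can be taken arbitrarily close to $\xi$, the result follows.
\end{proof}

\begin{lemma}\label{cauchy}
A decreasing $d$-bounded sequence $v_j\in\cH$ is $d$-Cauchy.
\end{lemma}

\begin{proof}
For $j\le k$ we have $\ell_{v_j}(v_1)\ge0\ge\ell_{v_j}(v_k)$ by Lemma \ref{basic}. Hence Theorem \ref{contraction} gives
$$d(v_1,v_k)^2\ge\|\ell_{v_j}(v_1)-\ell_{v_j}(v_k)\|_{v_j}^2\ge d(v_1,v_j)^2+d(v_j,v_k)^2.$$
So the bounded sequence $d(v_1,v_j)^2$ increases to a limit, and $d(v_j,v_k)\to0$ as $j,k\to\infty$.
\end{proof}

\begin{theorem}\label{completion}
The map $\iota$ is a bijection from $\overline\cH$ onto $\Etwo$, and the limit \eqref{ddef} equals $d(\iota^{-1}(u_0),\iota^{-1}(u_1))$. Thus $\tilde d$ is a well defined metric, and $(\Etwo,\tilde d)$ is the completion of $(\cH,d)$.
\end{theorem}

\begin{proof}
Let $u\in\PSH$, and choose $v_j\in\cH$ decreasing to $u$. By \eqref{upper} for the triple $(v_j,v_j,v_1)$ and Proposition \ref{L2est},
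$$d(v_j,v_1)\le\|v_1-v_j\|_{v_j}\le C\,d(v_j,v_1).$$
The middle term differs from $\|v_j\|_{v_j}$ by at most $\sup_X|v_1|$. So Proposition \ref{GZ} says that $u\in\Etwo$ if and only if $\{v_j\}$ is $d$-bounded.

If $u\in\Etwo$, then $v_j$ converges to some $\xi\in\overline\cH$ by Lemma \ref{cauchy}, and $\iota(\xi)=u$ by continuity. Conversely, if $u=\iota(\xi)$, then $v_j\to\xi$ by Proposition \ref{recover}. Hence $u\in\Etwo$, and $u$ determines $\xi$. This proves that $\iota$ is a bijection onto $\Etwo$.

Finally, by Proposition \ref{recover} the sequences $u_0^k,u_1^k$ in \eqref{ddef} converge to $\iota^{-1}(u_0),\iota^{-1}(u_1)$.
\end{proof}

From now on we identify $\overline\cH$ with $\Etwo$. Since $\iota$ is continuous, the $\tilde d$-limit of a Cauchy sequence is also its limit in $L^1(X)$.

\section{Geodesics and Curvature of $(\Etwo,\tilde d)$}

We begin with smooth endpoints. In this case \eqref{cat} is the inequality of Calabi--Chen \cite{cc}, which we deduce from Theorem \ref{contraction}.

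\begin{lemma}\label{catsmooth}
Let $t\to u_t$ be the weak geodesic joining $u_0,u_1\in\cH$. Then $u_t\in\Etwo$, and \eqref{cat} holds for all $\phi\in\Etwo$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. The potentials $u_t^\varepsilon$ converge uniformly to $u_t$ as $\varepsilon\to0$, so they are $d$-Cauchy by \eqref{supest}. Hence $u_t\in\Etwo$ and $\tilde d(u_t^\varepsilon,u_t)\to0$.

By density we may assume that $\phi\in\cH$. Write $v=u_t^\varepsilon$ and
$$f=\ell_v(\phi),\qquad g_0=\ell_v(u_0),\qquad g_1=\ell_v(u_1),\qquad g=(1-t)g_0+tg_1.$$
Applying \eqref{max} to the subgeodesics $s\to u^\varepsilon_{t-ts}$ and $s\to u^\varepsilon_{t+(1-t)s}$, we get $g_0\ge-t\dot u_t^\varepsilon$ and $g_1\ge(1-t)\dot u_t^\varepsilon$. Hence $g\ge0$. By Lemma \ref{basic}(iii) and \eqref{AM2},
$$\int_Xg\,\omega_v^n=(1-t)AM(u_0)+tAM(u_1)-AM(u^\varepsilon_t)=\frac{t(1-t)}2\,\varepsilon.$$
Also $f\le\phi-v\le K$ for some $K>0$ independent of $\varepsilon$. It follows that $\langle f,g\rangle_v\le K\varepsilon$. Now Theorem \ref{contraction} and \eqref{dist} give
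\begin{align*}
(1-t)d(\phi,u_0)^2+t\,d(\phi,u_1)^2&\ge(1-t)\|f-g_0\|_v^2+t\|f-g_1\|_v^2\\
&=d(v,\phi)^2-2\langle f,g\rangle_v+(1-t)d(v,u_0)^2+t\,d(v,u_1)^2\\
&\ge d(v,\phi)^2-2K\varepsilon+t(1-t)\,d(u_0,u_1)^2.
\end{align*}
The last line uses $(1-t)a^2+tb^2\ge t(1-t)(a+b)^2$ and the triangle inequality. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{theorem}\label{geodesics}
For $u_0,u_1\in\Etwo$, the curve \eqref{udef} lies in $\Etwo$ and satisfies \eqref{geod} and \eqref{cat}.
\end{theorem}

\begin{proof}
Let $D=\tilde d(u_0,u_1)$ and $D_k=d(u_0^k,u_1^k)$. We will use twice the identity
\begin{equation}\label{identity}
(1-t)s^2+t(1-s)^2-t(1-t)=(s-t)^2.
\end{equation}
Lemma \ref{catsmooth} with $\phi=u_0^k$ and $\phi=u_1^k$ gives $\tilde d(u_0^k,u_t^k)\le tD_k$ and $\tilde d(u_1^k,u_t^k)\le(1-t)D_k$. Since $u_0^k\to u_0$ and $u_1^k\to u_1$ with respect to $\tilde d$, we obtain
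$$\limsup_{k,l\to\infty}\tilde d(u_t^l,u_0^k)\le tD,\qquad\limsup_{k,l\to\infty}\tilde d(u_t^l,u_1^k)\le(1-t)D.$$
Apply Lemma \ref{catsmooth} to the geodesic $u^k$ and $\phi=u_t^l$. By \eqref{identity} with $s=t$, we find that $\tilde d(u_t^l,u_t^k)\to0$ as $k,l\to\infty$. So $u_t^k$ converges in $(\Etwo,\tilde d)$, hence in $L^1(X)$, and its limit must be the decreasing limit $u_t$. Letting $k\to\infty$ in Lemma \ref{catsmooth} proves \eqref{cat}.

In the limit we also have $\tilde d(u_0,u_s)\le sD$ and $\tilde d(u_1,u_s)\le(1-s)D$ for all $s$. Then \eqref{cat} with $\phi=u_s$, together with \eqref{identity}, gives $\tilde d(u_s,u_t)\le|s-t|D$. For $s\le t$ the triangle inequality gives $D\le sD+\tilde d(u_s,u_t)+(1-t)D$, which is the opposite inequality. This proves \eqref{geod}.
\end{proof}

\begin{remark}
If $t\to\gamma_t$ is any $\tilde d$-geodesic from $u_0$ to $u_1$, then \eqref{cat} with $\phi=\gamma_t$ gives $\gamma_t=u_t$. So geodesics are unique, and \eqref{udef} does not depend on the approximating sequences.
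\end{remark}

\end{document}
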